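\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mg}{\mathrm{g}}
\newcommand{\mh}{\mathrm{h}}
\newcommand{\met}{\mathrm{d}}
\newcommand{\Ck}[1]{\mathrm{C}^{#1}}
\newcommand{\Lp}[1]{\mathrm{L}^{#1}}
\newcommand{\Sob}[1]{\mathrm{W}^{#1}}
\newcommand{\Sloc}[1]{\mathrm{W}^{#1}_{\mathrm{loc}}}
\newcommand{\CM}{\mathrm{C}(\cM)}
\newcommand{\Cp}{\mathrm{C}_+(\cM)}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\lip}{lip}
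\DeclareMathOperator{\RCD}{RCD}

\title[The Gigli--Mantegazza flow away from singularities]
{A short proof of the regularity of the Gigli--Mantegazza flow
away from geometric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandara, Lakzian and Munn studied the Gigli--Mantegazza flow of a rough
metric that satisfies an $\RCD$ condition and is $\Ck{k}$ off a closed
set. Their main theorem states that, off this set, the flow is a
$\Ck{k-1,1}$ metric tensor which induces the evolving distance between
admissible points. We give a short proof by regarding the heat kernel as
a map into the space of continuous functions. In harmonic coordinates it
yields the stronger regularity $\Ck{k,\alpha}$ for all $\alpha<1$.

The choice of coordinates matters. In the original smooth atlas, we show
that the flow is $\Ck{k-1,1}$ exactly when harmonic coordinates are
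$\Ck{k,1}$. This holds if the initial metric is $\Ck{k,\beta}$ for some
$\beta>0$, but for each $k\geq1$ it fails for some $\Ck{k}$ metric on the
torus. In that atlas, the original statement therefore needs a
correction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent0cm
\setlength{\parskip}{0.6\baselineskip}

\section{Introduction}

Lower Ricci curvature bounds for metric measure spaces were formulated
through optimal transport by Lott--Villani \cite{LV} and Sturm
\cite{Sturm}. Asking also that the heat flow be linear, as
Ambrosio--Gigli--Savar\'e do in \cite{AGS2}, leads to the $\RCD(K,N)$
spaces. On such a space, Gigli and Mantegazza define in \cite{GM} a
distance $\met_t$ for each $t>0$. They send each point to its heat kernel
measure at time $t$ and measure the lengths of curves in Wasserstein
space.

For a smooth compact manifold $(\cM,\mg)$ with heat kernel $\rho_t$, this
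distance comes from a tensor. Given $v\in\mathrm{T}_x\cM$, one solves the
\emph{continuity equation}
\begin{equation}\tag{CE}\label{CE}
-\divv_\mg\bigl(\rho_t(x,\cdot)\nabla\phi_{t,x,v}\bigr)
 =(d_x\rho_t(x,\cdot))(v),
\qquad \int_\cM\phi_{t,x,v}\,d\mu_\mg=0,
\end{equation}
and sets
\begin{equation}\tag{GM}\label{GM}
\mg_t(u,v)(x)=\int_\cM
 \mg(\nabla\phi_{t,x,u},\nabla\phi_{t,x,v})\,\rho_t(x,\cdot)\,d\mu_\mg .
\end{equation}
The family $\mg_t$ is weakly tangent to the Ricci flow at $t=0$. Gang
shows in \cite{Gang} that the two flows generally differ at second order.

In \cite{BLM}, Bandara, Lakzian and Munn allow $\mg$ to be a \emph{rough
metric} that is $\Ck{k}$ only outside a closed set $\cS$. Two points are
called \emph{$\mg_t$-admissible} if every absolutely continuous curve
joining them can be replaced, with no increase in $\met_t$-length, by one
that lies outside $\cS$ at almost every time. Theorem 1.1 in \cite{BLM}
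asserts that, under an $\RCD(K,N)$ condition, \eqref{GM} defines a
$\Ck{k-1,1}$ metric on $\cM\setminus\cS$ which induces $\met_t$ between
admissible points. Singularities can persist on $\cS$ itself, as Erbar
and Juillet show for cones in \cite{EJ}.

We prove the theorem of \cite{BLM} in the following form. The hypotheses
are those of \cite{BLM}, and their meaning is recalled in
\S\ref{Sec:Prelim}.

\begin{theorem}\label{Thm:Main}
Let $\mg$ be a rough metric on a smooth compact manifold $\cM$, inducing
a distance $\met_\mg$ with $(\cM,\met_\mg,\mu_\mg)\in\RCD(K,N)$. Let
$\cS\neq\cM$ be closed, put $\cN=\cM\setminus\cS$, and suppose that
$\mg\in\Ck{k}(\cN)$ with $k\geq1$. Then, for each $t>0$, \eqref{GM}
defines a Riemannian metric $\mg_t$ on $\cN$ with the following
properties.
\begin{enumerate}[(i)]
\item In harmonic coordinates for $\mg$, it is $\Ck{k,\alpha}$ for every
$\alpha\in(0,1)$, and in particular $\Ck{k-1,1}$.
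\item In the smooth atlas of $\cM$, it is $\Ck{k-1,\alpha}$ for every
$\alpha\in(0,1)$, and it is $\Ck{k-1,1}$ if and only if the harmonic
coordinates are $\Ck{k,1}$. If $\mg\in\Ck{k,\beta}(\cN)$ for some
$\beta\in(0,1)$, then $\mg_t\in\Ck{k,\beta}(\cN)\subset\Ck{k-1,1}(\cN)$.
\item If $x,y\in\cM$ are $\mg_t$-admissible, then
\[
\met_t(x,y)=\inf_\gamma\int_0^1|\dot\gamma_s|_{\mg_t}\,ds
=\inf_\gamma\Bigl(\int_0^1|\dot\gamma_s|_{\mg_t}^2\,ds\Bigr)^{1/2},
\]
where $\gamma$ runs over the absolutely continuous curves from $x$ to $y$
with $\gamma_s\in\cN$ for almost every $s$.
\end{enumerate}
\end{theorem}

There is one point at which this says less than \cite{BLM}, where
$\Ck{k-1,1}$ regularity is claimed in the smooth atlas without any
condition. That claim is false.

\begin{proposition}\label{Prop:Example}
For each $k\geq1$ there is a $\Ck{k}$ metric on the two-torus which
satisfies the hypotheses of Theorem \ref{Thm:Main} with
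$\cS=\varnothing$, and for which no $\mg_t$ with $t>0$ is $\Ck{k-1,1}$ in
the smooth atlas.
\end{proposition}

The discrepancy comes from Theorem 6.8 in \cite{BLM}, where Schauder
theory is used with H\"older exponent zero. Part (ii) recovers the
original claim in every case in which it is true. In particular, the
applications in \cite{BLM} to boxes and to the witch's hat sphere, whose
metrics are smooth on $\cN$, are not affected by the correction.

The proof of Theorem \ref{Thm:Main} rests on a choice of function spaces.
In \cite{BLM}, the operators $-\divv_\mg\rho_t(x,\cdot)\nabla$ are
unbounded operators on $\Lp{2}$. To differentiate in $x$, the authors
study their spectra, use a global Lipschitz bound for the heat kernel to
identify their domains, and develop a weak derivative and a product rule
for such families. Bandara removes the Lipschitz bound in \cite{BCont},
for the continuity of $\mg_t$, by solving a Kato square root problem. We
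work on the energy space instead. There the operator is bounded and
depends linearly on its weight, so its inverse depends smoothly on the
weight. Thus $\mg_t$ is the pullback of a single smooth form under
$x\mapsto\rho_t(x,\cdot)$, and all derivatives are handled at once.

The same form gives the distance. Where \cite{BLM} appeals to the theory
of the continuity equation on metric measure spaces by Gigli and Han
\cite{GH}, we compute the Wasserstein speed directly from Kantorovich
duality. No result of \cite{BLM} or \cite{GH} is used.

Several of the ideas are borrowed. The form is Otto's metric \cite{Otto}.
The pullback picture, the variational formula \eqref{Eq:Var} and the use
of backward uniqueness appear in \cite{GM} for smooth metrics. The upper
bound in Lemma \ref{Lem:W2} is Kuwada's argument \cite{Kuwada}, which
also underlies \cite{GH}, and the linearisation of $W_2$ in that lemma is
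well known in the smooth setting (see Peyre \cite{Peyre}). Our use of
harmonic coordinates follows DeTurck and Kazdan \cite{DK}.

The standard facts that we need are stated in \S\ref{Sec:Prelim}. In
\S\ref{Sec:Res} we state the two results behind Theorem \ref{Thm:Main}.
The proofs occupy \S\S\ref{Sec:Ell}--\ref{Sec:Dist}, and the example is
constructed in \S\ref{Sec:Example}.

\section{Rough metrics and coordinates}\label{Sec:Prelim}

Throughout, $\cM$ is smooth, compact, connected and without boundary.
H\"older classes on open sets are local, and $\alpha\in(0,1)$. Unmarked
integrals are over $\cM$ with respect to the volume measure
$\mu=\mu_\mg$. We give $\CM$ the supremum norm and write $\Cp$ for its
open subset of strictly positive functions.

\subsection{Rough metrics and their heat kernels}

A measurable symmetric tensor $\mg$ on $\cM$ is a \emph{rough metric} if
$C^{-1}\mh\leq\mg\leq C\mh$ almost everywhere, for some smooth metric
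$\mh$ and some $C\geq1$. It has the same space $\Sob{1,2}(\cM)$ as $\mh$,
and it inherits the Poincar\'e inequality. Let
$\Delta=-\divv_\mg\nabla$ be the non-negative self-adjoint operator of
the form $\int|\nabla f|^2$, and let $P_t=e^{-t\Delta}$.

By the Nash--Moser theory, $P_t$ has a symmetric kernel $\rho_t$ which is
continuous and strictly positive on $\cM\times\cM$. See \cite{SC} by
Saloff-Coste, or Theorem 1.1 in \cite{BB} by Bandara and Bryan. We write
\[
\Phi_t:\cM\to\Cp,\qquad \Phi_t(x)=\rho_t(x,\cdot).
\]
Then $\int\Phi_t(x)=1$ and $P_s\Phi_t(x)=\Phi_{s+t}(x)$, and $P_s$ is a
contraction on $\Lp{\infty}$.

\subsection{Harmonic coordinates}

Suppose that $\mg$ is $\Ck{1}$ on an open set $\cN$. We use two interior
regularity results from \cite{GT} by Gilbarg and Trudinger. The first is
Theorem 8.8 together with \S8.11, and the second is Theorem 9.19.
\begin{enumerate}
\item[(E1)] Let $u\in\Sloc{1,2}(U)$ solve $\Delta u=f$ weakly in an open
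set $U\subset\cN$, with $u$ and $f$ bounded. Then
$u\in\Sloc{2,2}(U)\cap\Ck{1,\alpha}(U)$, and
$\|u\|_{\Ck{1,\alpha}(B)}\leq C(\|u\|_\infty+\|f\|_\infty)$ on each
closed coordinate ball $B\subset U$, with $C$ independent of $u$ and $f$.
\item[(E2)] Let $u\in\Sloc{2,2}$ solve
$a^{ij}\partial_i\partial_ju+b^i\partial_iu=f$ almost everywhere in an
open subset of $\R^n$, where $(a^{ij})$ is positive definite and
$a^{ij},b^i,f\in\Ck{m,\alpha}$ with $m\geq0$. Then
$u\in\Ck{m+2,\alpha}$.
\end{enumerate}

A \emph{harmonic chart} is a $\Ck{1}$ coordinate system $z=(z^a)$ on an
open subset of $\cN$ with $\Delta z^a=0$ weakly. Such charts cover $\cN$.
See Theorem 1.1 in \cite{JLS} by Julin, Liimatainen and Salo, or use arc
length in dimension one. By (E1), they are of class $\Sloc{2,2}$.

Let $z$ be a smooth or a harmonic chart, and let
$u\in\Ck{1}\cap\Sloc{2,2}$. By the chain rule, the functions
$\partial_au=\partial u/\partial z^a$ belong to $\Ck{0}\cap\Sloc{1,2}$, a
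class preserved by $\Ck{1}$ changes of variable. So $u$ is also
$\Sloc{2,2}$ as a function of $z$. Taking the divergence of
$\nabla u=(\partial_au)\nabla z^a$ gives
\begin{equation}\label{Eq:Lap}
\Delta u=-\mg^{ab}\partial_a\partial_bu+(\Delta z^a)\partial_au,
\qquad \mg^{ab}=\mg(\nabla z^a,\nabla z^b).
\end{equation}
We call the chart \emph{$(m,\alpha)$-regular} if $\mg^{ab}$ and
$\Delta z^a$ are $\Ck{m,\alpha}$ functions of $z$.

\begin{lemma}\label{Lem:Charts}
Let $k\geq1$. If $\mg\in\Ck{k,\alpha}(\cN)$, then smooth charts in $\cN$
are $(k-1,\alpha)$-regular. If $\mg\in\Ck{k}(\cN)$, then, for every
$\alpha$, harmonic charts are $\Ck{k,\alpha}$ diffeomorphisms and are
$(k-1,\alpha)$-regular.
\end{lemma}

\begin{proof}
In a smooth chart, the coefficients of \eqref{Eq:Lap} involve at most one
derivative of $\mg$. This gives the first claim. Now let $z$ be harmonic.
Then $z\in\Ck{k,\alpha}$, by (E1) if $k=1$, and by the first claim and
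(E2) if $k\geq2$. Hence $\mg^{ab}$ is $\Ck{k-1,\alpha}$, also as a
function of $z$, while $\Delta z^a=0$.
\end{proof}

For $\mg\in\Ck{k}(\cN)$, it follows from (E2) that the transition maps
between harmonic charts are $\Ck{k+1,\alpha}$. So the class of
$\Ck{k,\alpha}$ tensors is well defined in the harmonic atlas.

\subsection{The metric measure structure}\label{Sec:MMS}

Suppose that $\mg$ induces a length distance $\met_\mg$, compatible with
the topology of $\cM$, and that $(\cM,\met_\mg,\mu)\in\RCD(K,N)$. As in
\cite{BLM} (see the statement of Theorem 7.1 there), it is understood
that the heat flow of this space is that of $\mg$. That is, the Dirac
mass at $x$ evolves to $\Phi_t(x)\mu$. Equivalently, the Cheeger energy
is $\frac12\int|\nabla f|^2$ with domain $\Sob{1,2}(\cM)$, and then the
minimal relaxed slope of $f$ is $|\nabla f|$ (\S4.3 in \cite{AGS2}).

This convention links $\Delta$, which does not see the values of $\mg$ on
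null sets, to lengths, which do. It holds automatically if $\mg$ is
comparable to $\mh$ at every point and continuous off a closed null set.
Indeed, the slope
\[
\lip f(y)=\limsup_{y'\to y}\frac{|f(y')-f(y)|}{\met_\mg(y,y')}
\]
of a Lipschitz function then equals $|\nabla f|$ almost everywhere, by
Rademacher's theorem.

For Lipschitz $f$, put $Q_0f=f$ and
$Q_rf(y)=\inf_{y'}\{f(y')+\met_\mg(y,y')^2/2r\}$ for $r>0$. We use the
following basic facts. The first two are in \S4.1 and \S3 of \cite{AGS1}
by Ambrosio, Gigli and Savar\'e, the third is Kantorovich duality for the
quadratic Wasserstein distance $W_2$, and the last is in \cite{AGS2}.
\begin{enumerate}
\item[(M1)] If $f$ is Lipschitz, then $f\in\Sob{1,2}(\cM)$ and
$|\nabla f|\leq\lip f$ almost everywhere. For each
$\phi\in\Sob{1,2}(\cM)$ there are Lipschitz functions $f_j$ with
$f_j\to\phi$ and $\lip f_j\to|\nabla\phi|$ in $\Lp{2}$.
\item[(M2)] The function $(r,y)\mapsto Q_rf(y)$ is Lipschitz, and
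$\partial_rQ_rf\leq-\frac12(\lip Q_rf)^2$ almost everywhere.
\item[(M3)] For probability measures $\nu,\nu'$ and $h>0$,
\[
\frac{W_2(\nu,\nu')^2}{2h}
=\sup_{f\text{ Lipschitz}}\Bigl(\int Q_hf\,d\nu'-\int f\,d\nu\Bigr).
\]
\item[(M4)] We have
$W_2(\Phi_t(x)\mu,\Phi_t(y)\mu)\leq e^{-Kt}\met_\mg(x,y)$. Moreover, a
continuous $f\in\Sob{1,2}(\cM)$ with $|\nabla f|\leq1$ is $1$-Lipschitz.
\end{enumerate}
Applying (M1) and (M4) to distance functions shows that $\met_\mg$ is
bi-Lipschitz equivalent to $\met_\mh$. So absolute continuity of a curve
means the same for $\met_\mg$ as it does in charts.

If $\gamma:[0,1]\to\cM$ is absolutely continuous, then by (M4) so is the
curve $\nu_s=\Phi_t(\gamma_s)\mu$ with respect to $W_2$. Writing
$|\dot\nu_s|$ for its metric speed, the Gigli--Mantegazza distance is
\begin{equation}\label{Eq:dt}
\met_t(x,y)=\inf\Bigl\{\int_0^1|\dot\nu_s|\,ds:
\gamma\text{ absolutely continuous},\ \gamma_0=x,\ \gamma_1=y\Bigr\}.
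\end{equation}

\section{Main results}\label{Sec:Res}

The existence and regularity of the tensor require no curvature
condition, and $\mg$ need not even induce a distance. The following is
proved in \S\ref{Sec:Flow}.

\begin{theorem}\label{Thm:Reg}
Let $\mg$ be a rough metric that is $\Ck{1}$ on an open set
$\cN\neq\varnothing$, and let $t>0$. Then \eqref{CE} has a unique weak
solution in $\Sob{1,2}(\cM)$ for each $x\in\cN$ and
$v\in\mathrm{T}_x\cM$, and \eqref{GM} defines a continuous Riemannian
metric $\mg_t$ on $\cN$. It is $\Ck{m+1,\alpha}$ in every
$(m,\alpha)$-regular chart.
\end{theorem}

The second result compares the two flows along a single curve. Its proof
is in \S\ref{Sec:Dist}.

\begin{theorem}\label{Thm:Speed}
Under the hypotheses of Theorem \ref{Thm:Main}, let $\gamma$ be an
absolutely continuous curve in $\cM$ and let $\nu_s=\Phi_t(\gamma_s)\mu$.
Then the $\met_t$-speed of $\gamma$ is $|\dot\nu_s|$ for almost every
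$s$, and $|\dot\nu_s|=|\dot\gamma_s|_{\mg_t}$ for almost every $s$ such
that $\gamma_s\in\cN$.
\end{theorem}

\section{The elliptic problem}\label{Sec:Ell}

By the Poincar\'e inequality, $\cH=\{f\in\Sob{1,2}(\cM):\int f=0\}$ is a
Hilbert space under $\langle f,f'\rangle=\int\mg(\nabla f,\nabla f')$.
Define bounded linear maps $A:\CM\to\mathcal{L}(\cH)$ and $J:\CM\to\cH$
by
\[
\langle A(\omega)f,f'\rangle=\int\mg(\nabla f,\nabla f')\,\omega,
\qquad \langle J\eta,f\rangle=\int\eta f .
\]
For $\omega\in\Cp$, the self-adjoint operator $A(\omega)$ is bounded
below by $\min\omega>0$. It is therefore invertible, and we set
\[
G_\omega(\eta,\eta')=\langle A(\omega)^{-1}J\eta,J\eta'\rangle .
\]

\begin{proposition}\label{Prop:G}
The function $G$ is $\Ck{\infty}$ on $\Cp\times\CM\times\CM$. If
$\int\eta=0$, then $\phi_\eta=A(\omega)^{-1}J\eta$ is the unique weak
solution in $\cH$ of $-\divv_\mg(\omega\nabla\phi)=\eta$. For $\eta$ and
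$\eta'$ of mean zero,
\begin{align}
G_\omega(\eta,\eta')&=\int\mg(\nabla\phi_\eta,\nabla\phi_{\eta'})\,\omega,
\label{Eq:Energy}\\
G_\omega(\eta,\eta)&=\max_{f\in\Sob{1,2}(\cM)}
\Bigl(2\int f\eta-\int|\nabla f|^2\omega\Bigr),\label{Eq:Var}
\end{align}
and $G_\omega(\eta,\eta)>0$ unless $\eta=0$.
\end{proposition}

\begin{proof}
Bounded linear and bilinear maps are smooth, and operator inversion is
smooth by the Neumann series. Hence $G$ is smooth. If $\int\eta=0$,
constant test functions impose no condition, so the weak equation reads
$A(\omega)\phi=J\eta$. This gives existence, uniqueness and
\eqref{Eq:Energy}. The bracket in \eqref{Eq:Var} equals
$G_\omega(\eta,\eta)-\int|\nabla(f-\phi_\eta)|^2\omega$, which proves
\eqref{Eq:Var}. Finally, $G_\omega(\eta,\eta)=0$ forces $\phi_\eta=0$,
and then $\eta=0$ by the equation.
\end{proof}

\section{The flow on the non-singular region}\label{Sec:Flow}

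In this section, $\mg$ and $\cN$ are as in Theorem \ref{Thm:Reg}.

\subsection{The heat kernel as an immersion}

We need regularity of $\rho_t(x,y)$ in $x\in\cN$ that is uniform in
$y\in\cM$, singular points included. It comes from a closed graph
argument familiar from the smooth theory, for which see \cite{Guneysu} by
G\"uneysu.

\begin{proposition}\label{Prop:Phi}
The map $\Phi_t$, with values in the Banach space $\CM$, is
$\Ck{m+2,\alpha}$ in every $(m,\alpha)$-regular chart. In particular, it
is $\Ck{1}$ on $\cN$.
\end{proposition}

\begin{proof}
Let $\cR=\bigcup_{s>0}P_s\Lp{2}(\cM)\subset\CM$. Since
$\Delta P_sf=P_{s/2}(\Delta P_{s/2}f)$, we have $\Delta\cR\subset\cR$. By
(E1), the elements of $\cR$ are $\Ck{1}\cap\Sloc{2,2}$ on $\cN$, and so
they are $\Ck{0,\alpha}$ in the given chart. If they are all
$\Ck{j,\alpha}$ there, with $j\leq m$, then they are all
$\Ck{j+2,\alpha}$ by \eqref{Eq:Lap} and (E2). By induction, they are
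$\Ck{m+2,\alpha}$.

Let $B$ be a closed ball in the chart. The map
$P_{t/2}:\Lp{2}(\cM)\to\Ck{m+2,\alpha}(B)$ has closed graph, so it is
bounded. Therefore
\[
y\mapsto\rho_t(\cdot,y)=P_{t/2}\Phi_{t/2}(y)
\]
is continuous from the compact space $\cM$ to $\Ck{m+2,\alpha}(B)$. Thus
the $x$-derivatives of $\rho_t$ of order at most $m+2$ are continuous on
$B\times\cM$, and they are $\alpha$-H\"older in $x$ uniformly in $y$. By
the mean value theorem, the difference quotients defining them converge
uniformly in $y$. This is the first claim. The second follows because
harmonic charts are $(0,\alpha)$-regular and cover $\cN$.
\end{proof}

\begin{proposition}\label{Prop:Imm}
If $x\in\cN$ and $0\neq v\in\mathrm{T}_x\cM$, then $d\Phi_t(v)\neq0$.
\end{proposition}

\begin{proof}
Suppose that $d\Phi_t(v)=0$, and let $s>0$. Differentiating
$P_t\Phi_s=P_s\Phi_t$ gives $P_t(d\Phi_s(v))=0$. As $P_t$ is injective by
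the spectral theorem, $d\Phi_s(v)=0$. Hence, for every
$f\in\Ck{\infty}_c(\cN)$,
\[
d(P_sf)(v)=\int\bigl(d\Phi_s(v)\bigr)f=0 .
\]
Since $\mg\in\Ck{1}(\cN)$, the function $\Delta f$ is bounded. So $P_sf$
and $\Delta P_sf=P_s\Delta f$ are bounded uniformly in $s$. By (E1) and
the Arzel\`a--Ascoli theorem, the $\Lp{2}$-convergence $P_sf\to f$ as
$s\to0$ also holds in $\Ck{1}$ near $x$. Thus $df(v)=0$ for all such $f$,
and $v=0$.
\end{proof}

\subsection{The evolving metric}

\begin{proof}[Proof of Theorem \ref{Thm:Reg}]
The source term in \eqref{CE} is $d\Phi_t(v)\in\CM$. It has mean zero
because $\int\Phi_t(x)=1$ for all $x$. By Proposition \ref{Prop:G},
\eqref{CE} is uniquely solvable and \eqref{GM} becomes
\begin{equation}\label{Eq:Pull}
\mg_t(u,v)(x)=G_{\Phi_t(x)}\bigl(d\Phi_t(u),d\Phi_t(v)\bigr).
\end{equation}
This is a symmetric bilinear form depending continuously on $x$, and it
is positive definite by Proposition \ref{Prop:Imm}. In an
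$(m,\alpha)$-regular chart, its coefficients are obtained by composing
the smooth function $G$ with the maps
$(\Phi_t,\partial_a\Phi_t,\partial_b\Phi_t)$. These are $\Ck{m+1,\alpha}$
by Proposition \ref{Prop:Phi}.
\end{proof}

\section{Regularity in the smooth atlas}\label{Sec:Atlas}

Passing from harmonic to smooth coordinates is a change of variables. For
the converse in the next statement we use the transformation law of the
Christoffel symbols, as Calabi and Hartman do for isometries in
\cite{CH}.

\begin{proposition}\label{Prop:Atlas}
Let $\mg\in\Ck{k}(\cN)$ with $k\geq1$, and let $z$ be a harmonic chart on
$U\subset\cN$. In smooth charts on $U$, the metric $\mg_t$ is
$\Ck{k-1,\alpha}$ for every $\alpha$. It is $\Ck{k-1,1}$ if and only if
$z$ is $\Ck{k,1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Charts} and Theorem \ref{Thm:Reg}, both $z$ and the
coefficients $q_{ab}$ of $\mg_t$ in the chart $z$ are $\Ck{k,\alpha}$. In
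a smooth chart,
\[
(\mg_t)_{ij}=(q_{ab}\circ z)\,\partial_iz^a\,\partial_jz^b .
\]
This is $\Ck{k-1,\alpha}$, and it is $\Ck{k-1,1}$ if $z\in\Ck{k,1}$.

Since $z\in\Ck{1}\cap\Sloc{2,2}$, we may differentiate this identity
weakly. The usual algebra then gives, almost everywhere,
\[
\partial_i\partial_jz^a=\Gamma^l_{ij}\,\partial_lz^a
-(\tilde\Gamma^a_{bc}\circ z)\,\partial_iz^b\,\partial_jz^c ,
\]
where $\Gamma$ and $\tilde\Gamma$ are the Christoffel symbols of
$(\mg_t)_{ij}$ and $q_{ab}$. If $(\mg_t)_{ij}\in\Ck{k-1,1}$, then
$\Gamma\in\Sloc{k-1,\infty}$, and all other factors on the right are
$\Ck{k-1}$. Hence $z\in\Sloc{k+1,\infty}=\Ck{k,1}$.
\end{proof}

\section{$\RCD(K,N)$ spaces and the evolving distance}

\subsection{Agreement of the two flows}\label{Sec:Dist}

We now work in the setting of \S\ref{Sec:MMS}, and first show that $G$ is
the linearisation of the Wasserstein distance.

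\begin{lemma}\label{Lem:W2}
Let $\omega$ and $\omega_h=\omega+h\eta_h$, for small $h>0$, be
probability densities in $\Cp$. If $\eta_h\to\eta$ in $\CM$ as $h\to0$,
then
\[
\lim_{h\to0}\frac{W_2(\omega\mu,\omega_h\mu)^2}{h^2}=G_\omega(\eta,\eta).
\]
\end{lemma}

\begin{proof}
Denote the quotient by $D_h$, and note that $\eta_h$ and $\eta$ have mean
zero. Let $f$ be Lipschitz, with constant $L$.

For the upper bound, differentiate $(Q_rf)(\omega+r\eta_h)$ in
$r\in[0,h]$. By (M2), (M1) and \eqref{Eq:Var},
\begin{align*}
\int(Q_hf)\,\omega_h-\int f\omega
&\leq\int_0^h\Bigl(\int(Q_rf)\,\eta_h
 -\frac12\int|\nabla Q_rf|^2(\omega+r\eta_h)\Bigr)dr\\
&\leq\frac12\int_0^hG_{\omega+r\eta_h}(\eta_h,\eta_h)\,dr .
\end{align*}
So (M3) gives $D_h\leq h^{-1}\int_0^hG_{\omega+r\eta_h}(\eta_h,\eta_h)\,dr$,
which tends to $G_\omega(\eta,\eta)$ since $G$ is continuous.

For the lower bound, (M3) gives
\[
D_h\geq2\int f\eta_h+2\int\frac{Q_hf-f}{h}\,\omega_h .
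\]
In the infimum defining $Q_hf(y)$, only points within distance $2Lh$ of
$y$ matter. The inequality $-a\delta+\delta^2/2h\geq-ha^2/2$ therefore
shows that, at every point,
\[
-\frac{L^2}{2}\leq\frac{Q_hf-f}{h}\leq0
\qquad\text{and}\qquad
\liminf_{h\to0}\frac{Q_hf-f}{h}\geq-\frac12(\lip f)^2 .
\]
By Fatou's lemma, $\liminf_{h\to0}D_h\geq2\int f\eta-\int(\lip f)^2\omega$.
Now let $f$ approximate the maximiser in \eqref{Eq:Var} as in (M1). The
right hand side tends to $G_\omega(\eta,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Speed}]
For $a<b$, the definition \eqref{Eq:dt} gives
\[
W_2(\nu_a,\nu_b)\leq\met_t(\gamma_a,\gamma_b)\leq\int_a^b|\dot\nu_s|\,ds .
\]
The first claim follows by Lebesgue differentiation. Next, let $s<1$ be a
time at which $\gamma_s\in\cN$ and both $\dot\gamma_s$ and $|\dot\nu_s|$
exist. By Proposition \ref{Prop:Phi},
\[
\frac{\Phi_t(\gamma_{s+h})-\Phi_t(\gamma_s)}{h}\to d\Phi_t(\dot\gamma_s)
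\quad\text{in }\CM .
\]
Lemma \ref{Lem:W2} and \eqref{Eq:Pull} yield
$|\dot\nu_s|^2=\mg_t(\dot\gamma_s,\dot\gamma_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
The existence of $\mg_t$, part (i) and the last assertion of (ii) follow
from Theorem \ref{Thm:Reg} and Lemma \ref{Lem:Charts}. The rest of (ii)
is Proposition \ref{Prop:Atlas}.

For (iii), let $\ell_p(\gamma)$ be the $\Lp{p}(0,1)$-norm of the
$\met_t$-speed of $\gamma$, for $p=1,2$. Then $\ell_1\leq\ell_2$, and
reparametrising $\gamma$ proportionally to
$\int_0^s(|\dot\nu_r|+\epsilon)\,dr$ produces a curve with
$\ell_2\leq\ell_1(\gamma)+\epsilon$. This change of parameter is
absolutely continuous with Lipschitz inverse, so it preserves absolute
continuity and null sets of times. Hence $\ell_1$ and $\ell_2$ have the
same infimum over all absolutely continuous curves from $x$ to $y$, and
they have the same infimum over those that lie in $\cN$ at almost every
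time. By Theorem \ref{Thm:Speed}, the first infimum is $\met_t(x,y)$ and
the second is the one in (iii). Admissibility makes the two equal,
whether length is measured by $\ell_1$ or, as in \S7 of \cite{BLM}, by
$\ell_2$.
\end{proof}

\subsection{An example on the torus}\label{Sec:Example}

By Proposition \ref{Prop:Atlas}, we need a $\Ck{k}$ metric with a lower
curvature bound and a harmonic chart that is not $\Ck{k,1}$. We adapt the
classical logarithmic counterexamples to Schauder estimates at integer
exponents. For this borderline in the theory of isothermal coordinates,
see \cite{CHW} by Chern, Hartman and Wintner.

\begin{proof}[Proof of Proposition \ref{Prop:Example}]
Let $\zeta$ be a smooth complex coordinate on a small disc in the torus,
centred at $0$. Put $r=|\zeta|$, $\lambda=\log(1/r)$ and
\[
z=\zeta+\zeta^{k+1}\log\lambda,\qquad
b=\frac{z_{\bar\zeta}}{z_\zeta},\qquad
\sigma=\begin{cases}-r\lambda^{-1/2}&\text{if }k=1,\\
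0&\text{if }k\geq2,\end{cases}
\]
each extended by zero at the origin. For $j\geq1$ we have
$D^j\log\lambda=O(r^{-j}/\lambda)$ as $r\to0$. Hence $z_\zeta\to1$ and,
for $j\geq0$,
\[
D^jz_\zeta=O(r^{-j}),\qquad
D^jz_{\bar\zeta}=O(r^{k-j}/\lambda),\qquad
D^jb=O(r^{k-j}/\lambda).
\]
So $z$ is a $\Ck{1}$ diffeomorphism near $0$, and $b$ is $\Ck{k}$. The
function $\sigma$ is also $\Ck{k}$. Choose a metric $\mg$ that is smooth
away from the origin and is given near it by
\[
\mg=e^{2\sigma}|d\zeta+b\,d\bar\zeta|^2=e^{2u}|dz|^2,
\qquad u=\sigma-\log|z_\zeta| .
\]
The first expression shows that $\mg$ is $\Ck{k}$. The second, with the
conformal invariance of the Dirichlet integral, shows that
$(\operatorname{Re}z,\operatorname{Im}z)$ is a harmonic chart. Along the
positive real axis, the derivative of $z$ of order $k+1$ is
$(k+1)!\log\lambda+o(1)$, which is unbounded. Thus $z\notin\Ck{k,1}$, and
Proposition \ref{Prop:Atlas} shows that $\mg_t\notin\Ck{k-1,1}$ for every
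$t>0$.

It remains to check the curvature condition, since the convention of
\S\ref{Sec:MMS} holds for continuous metrics. The $\RCD(K,2)$ condition
is stable under measured Gromov--Hausdorff convergence
\cite{Sturm,AGS2}. So it suffices to approximate $\mg$ uniformly by
smooth metrics with a common lower curvature bound. For $k\geq2$,
mollifications of $\mg$ converge in $\Ck{2}$ and do this.

Let $k=1$, and put $\kappa=r^{-1}\lambda^{-1/2}$. The functions $b$ and
$\sigma$ vanish at the origin and have bounded first derivatives, while
\[
D^2b=o(\kappa),\qquad D^2\sigma=O(\kappa),\qquad
\sigma_{rr}+r^{-1}\sigma_r=-(1+o(1))\kappa .
\]
Therefore $D^2\mg_{ij}=2\delta_{ij}D^2\sigma+o(\kappa)$, and the Gauss
curvature of $\mg$ is $(1+o(1))\kappa$, which is positive on a punctured
disc. As a function of $z$, the conformal factor $u$ is thus
superharmonic on this punctured disc. Being continuous, it is
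superharmonic on the whole disc.

Take $z$ as the chart at the origin. It is smoothly compatible with the
original charts away from the origin, and this choice does not alter the
metric measure space. Let $u_\epsilon$ be a mollification of $u$ in $z$,
and let $\chi$ be a cutoff supported in the disc and equal to $1$ near
$0$. Replacing $u$ by $\chi u_\epsilon+(1-\chi)u$ gives smooth metrics
that converge uniformly to $\mg$. They have non-negative curvature on a
fixed neighbourhood of the origin, and they converge in $\Ck{2}$ outside
it. Their curvatures therefore have a common lower bound.
\end{proof}

\setlength{\parskip}{0mm}
\begin{thebibliography}{99}

\bibitem{AGS1} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Calculus and
heat flow in metric measure spaces and applications to spaces with Ricci
bounds from below}, Invent. Math. \textbf{195} (2014), 289--391.

\bibitem{AGS2} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric
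measure spaces with Riemannian Ricci curvature bounded from below}, Duke
Math. J. \textbf{163} (2014), 1405--1490.

\bibitem{BCont} L. Bandara, \emph{Continuity of solutions to
space-varying pointwise linear elliptic equations}, Publ. Mat.
\textbf{61} (2017), 239--258.

\bibitem{BB} L. Bandara and P. Bryan, \emph{Heat kernels and regularity
for rough metrics on smooth manifolds}, Math. Nachr. \textbf{293} (2020),
2255--2270.

\bibitem{BLM} L. Bandara, S. Lakzian and M. Munn, \emph{Geometric
singularities and a flow tangent to the Ricci flow}, arXiv:1505.05035.
Statements and numbering refer to the arXiv version.

\bibitem{CH} E. Calabi and P. Hartman, \emph{On the smoothness of
isometries}, Duke Math. J. \textbf{37} (1970), 741--750.

\bibitem{CHW} S.-S. Chern, P. Hartman and A. Wintner, \emph{On isothermic
coordinates}, Comment. Math. Helv. \textbf{28} (1954), 301--309.

\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in
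Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14}
(1981), 249--260.

\bibitem{EJ} M. Erbar and N. Juillet, \emph{Smoothing and non-smoothing
via a flow tangent to the Ricci flow}, J. Math. Pures Appl. \textbf{110}
(2018), 123--154.

\bibitem{Gang} D. Gang, \emph{Second-order departure of the
Gigli--Mantegazza flow from Ricci flow}, arXiv:2608.14039.

\bibitem{GH} N. Gigli and B.-X. Han, \emph{The continuity equation on
metric measure spaces}, Calc. Var. Partial Differential Equations
\textbf{53} (2015), 149--177.

\bibitem{GM} N. Gigli and C. Mantegazza, \emph{A flow tangent to the
Ricci flow via heat kernels and mass transport}, Adv. Math. \textbf{250}
(2014), 74--104.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial
differential equations of second order}, Classics in Mathematics,
Springer, 2001.

\bibitem{Guneysu} B. G\"uneysu, \emph{Covariant Schr\"odinger semigroups
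on Riemannian manifolds}, Birkh\"auser, 2017.

\bibitem{JLS} V. Julin, T. Liimatainen and M. Salo, \emph{$p$-harmonic
coordinates for H\"older metrics and applications}, Comm. Anal. Geom.
\textbf{25} (2017), 395--430.

\bibitem{Kuwada} K. Kuwada, \emph{Duality on gradient estimates and
Wasserstein controls}, J. Funct. Anal. \textbf{258} (2010), 3758--3774.

\bibitem{LV} J. Lott and C. Villani, \emph{Ricci curvature for
metric-measure spaces via optimal transport}, Ann. of Math. (2)
\textbf{169} (2009), 903--991.

\bibitem{Otto} F. Otto, \emph{The geometry of dissipative evolution
equations: the porous medium equation}, Comm. Partial Differential
Equations \textbf{26} (2001), 101--174.

\bibitem{Peyre} R. Peyre, \emph{Comparison between $W_2$ distance and
$\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM
Control Optim. Calc. Var. \textbf{24} (2018), 1489--1501.

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on
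Riemannian manifolds}, J. Differential Geom. \textbf{36} (1992),
417--450.

\bibitem{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure
spaces. I, II}, Acta Math. \textbf{196} (2006), 65--131 and 133--177.

\end{thebibliography}

\end{document}
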